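\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\rt}{\mathit{rt}}
\newcommand{\MST}{\mathit{MST}}

\title{A Short Proof of the Tight Tradeoff for\\ Shallow, Low, and Light Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinitz, Elkin and Solomon determined, up to constant factors and in the entire
range of parameters, the tradeoff between the depth and the weight of spanning
trees of $n$-point metric spaces. We give a short proof of their theorem.

The difficult part has been the lower bound, which concerns $n$ equally spaced
points on a line. We derive it from one observation. Cut the line after a point,
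and count the tree edges that cross the cut, with signs and level by level.
Then no two cuts receive the same vector of counts. It follows at once that depth
$h$ and lightness $\lambda$ satisfy $n\le(1+y)^{\lambda}(1+2/y)^h$ for all $y>0$,
and two choices of $y$ give the whole tradeoff. We also prove the matching upper
bounds, with their guarantees on degrees and on distances from the root.
\end{abstract}

\section{Introduction}

\subsection{Background and Main Results}

A minimum spanning tree of a metric space may be very deep, and a star may be very
heavy. Dinitz, Elkin and Solomon \cite{DES08} found the best possible compromise
between the two, and called the trees that attain it \emph{low-light trees}. The
purpose of this paper is to prove their theorem by a short and self-contained
argument.

The \emph{lightness} of a spanning subgraph of a metric space $M$ is its weight
divided by the weight of a minimum spanning tree of $M$. Its \emph{hop-radius} is
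at most $h$ if some vertex can reach every other vertex by a path with at most $h$
edges. Let $\vartheta_n$ be the set $\{1,\dots,n\}$ with the metric $|i-j|$.

Throughout, $n$ and $h$ are integers with $1\le h<n$ (larger $h$ imposes no further
constraint), and $\log$ is taken to base $2$. The tradeoff is described by the
following number $\Psi\ge1$.
\begin{itemize}
\item If $h<\log n$, let $\Psi=h\cdot n^{1/h}$.
\item If $h\ge\log n$, let $\Psi$ be any real number such that
\begin{equation}\label{eq:psi}
1\le\Psi\le\log n\qquad\text{and}\qquad h\le\Psi\cdot n^{1/\Psi}\le 2h .
\end{equation}
\end{itemize}
The latter exists by continuity, as $x\cdot n^{1/x}$ equals $n>h$ at $x=1$ and
equals $2\log n\le2h$ at $x=\log n$.

\begin{theorem}[\cite{DES08}, here with explicit constants]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every $n$-point metric space has a spanning tree of depth at most $h$ and
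lightness at most $38\Psi$ in which each vertex has at most
$\lceil n^{1/h}\rceil$ children. In particular, the tree is binary for
$h\ge\log n$. It can be constructed in polynomial time.
\item If $h\ge\log n$, every spanning subgraph of $\vartheta_n$ with hop-radius at
most $h$ has lightness at least $\Psi/8$.
\item If $h<\log n$, every spanning subgraph of $\vartheta_n$ with hop-radius at
most $h$ has lightness at least $\Psi/30$.
\end{enumerate}
\end{theorem}

The bound on the number of children is that of \cite{DES08}. It cannot be lowered by
more than one, since a $\Delta$-ary tree of depth $h$ has at most $(\Delta+1)^h$
vertices.

\subsection{Lower Bounds for Euclidean Spanners}

Arya et al.\ \cite{ADMSS95} constructed Euclidean spanners whose hop-diameter and
lightness are both $O(\log n)$. Agarwal, Wang and Yin \cite{AWY05} showed that this
is optimal up to a factor of $O(\log\log n)$, and the lower bound of \cite{DES08}
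removed that factor. We recover this result in Theorem~\ref{thm:spanner}.

\subsection{Shallow-Low-Light Trees}

It is also shown in \cite{DES08} that all distances from a designated root can be
preserved within a factor of $1+\epsilon$, with depth $O(h)$ and lightness
$O(\Psi/\epsilon)$. Theorem~\ref{thm:sllt} gives this with depth $h+1$ and
lightness $O(\Psi+1/\epsilon)$.

\subsection{Overview and Our Techniques}

The lower bound of \cite{DES08} is proved separately in the two ranges. For
$h\ge\log n$ it passes from general trees to binary ones, then to a linear program
for minimum linear arrangement, and then to Hamming weights of binary words. For
$h<\log n$ it bounds the maximum number of edges over a point by induction on the
depth, and converts this into a bound on the weight by a contraction argument.

We replace all of this by Lemma~\ref{lem:distinct}. The weight of a tree on
$\vartheta_n$ is the sum of its \emph{loads}, that is, of the numbers of edges
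that cross the cuts of the line. The lemma assigns \emph{distinct} vectors of
$\Z^h$ to the cuts, so that the $\ell_1$-norm of each vector is at most the load of
its own cut. Few lattice vectors have small norm, and so the average load is large.
The argument uses no induction, does not modify the tree, and is the same for all
$h$. The lemma loses nothing: it yields the exact minimum weight
(Proposition~\ref{prop:exact}).

For the upper bound, one construction serves both ranges. We prune a complete tree
and list its vertices in preorder.

\subsection{Related Work}

The closest earlier idea is due to Dinitz, Feighelstein and Zaks \cite{DFZ97}, who
studied path layouts in ATM networks. They embed the vertices of a layout with
\emph{maximum} load $c$ into the lattice points of an $\ell_1$-ball in $\Z^c$, whose
radius is given by the number of hops. Zaks \cite{Zak00} surveys the resulting
duality between load and hop count. Counting lattice points in $\ell_1$-balls is
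thus their idea. A bound on the maximum load, however, does not by itself bound the
weight from below. Our map indexes the coordinates by depth, so that the norm records
the load of each individual cut, and this is what makes averaging possible.

Bhore and Milenkovi\'c \cite{BM25} gave a combinatorial proof of a lightness bound
of $\Omega(kn^{2/k})$ for subgraphs of $\vartheta_n$ with hop-diameter $k$, as a simpler
alternative to \cite{DES08}. It proceeds by induction on $k$, with a case analysis
over a sequence of scales. For small $k$ it gives part 3 of Theorem~\ref{thm:main},
and in terms of hop-diameter it is stronger than part 3. A bound of this form does
not describe the range $h\gg\log n$ of part 2, where the optimal lightness drops
below $\log n$.

The upper bounds rest on known ideas. Our trees are variants of those in
\cite{DES08} and of the chain layouts of Gerstel, Wool and Zaks \cite{GWZ98}. The
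passage to general metrics through a Hamiltonian path is taken from \cite{DES08}.
The break-points of Section~\ref{sec:sllt} come from the shallow-light trees of
Awerbuch, Baratz and Peleg \cite{ABP91} and of Khuller, Raghavachari and Young
\cite{KRY95}, and we use the selection rule of the latter. Combining break-points
with low trees for the line follows Elkin and Solomon \cite{ES11}.

\subsection{The Structure of the Paper}

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:lb} proves parts 2 and
3 of Theorem~\ref{thm:main}, and Section~\ref{sec:euc} treats Euclidean spanners.
Section~\ref{sec:ub} proves part 1, and Section~\ref{sec:sllt} adds the guarantee on
distances from the root.

\section{Preliminaries}\label{sec:prel}

We regard a metric space $M$ as a complete graph in which the edge $(u,v)$ has
weight $\dist_M(u,v)$. For a subgraph $G$, we write $\omega(G)$ for its total weight
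and $\dist_G$ for its weighted distances. The \emph{depth} of a vertex in a rooted
tree is the number of edges on its path from the root, and the depth of the tree is
the largest depth of a vertex.

Let $[i]=\{1,\dots,i\}$. For a tree $T$ on $[n]$ and $i\in[n]$, the \emph{load}
$\xi_i$ is the number of edges of $T$ with exactly one endpoint in $[i]$. An edge
$(a,b)$ is counted by $|a-b|$ of the loads. Hence in $\vartheta_n$ we have
\begin{equation}\label{eq:weight}
\omega(T)=\sum_{i=1}^n\xi_i ,\qquad \omega(\MST(\vartheta_n))=n-1 .
\end{equation}

\section{Lower Bounds}\label{sec:lb}

\subsection{The Vector of a Cut}

Let $T$ be a rooted tree on $[n]$ of depth at most $h$. Direct its edges away from
the root, and let the \emph{level} of an edge be the depth of its head. For
$S\subseteq[n]$, define $\phi(S)\in\Z^h$ by
\[
\phi_d(S)=\#\{\text{edges of level $d$ with head in $S$}\}
-\#\{\text{edges of level $d$ with tail in $S$}\},\qquad 1\le d\le h .
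\]
The function $\phi$ is additive over disjoint sets, and $\phi([n])=0$. Only edges
with exactly one endpoint in $S$ contribute to $\phi(S)$, so
\begin{equation}\label{eq:norm}
\|\phi([i])\|_1\le\xi_i\qquad\text{for all } i\in[n].
\end{equation}

\begin{lemma}\label{lem:distinct}
The vectors $\phi([1]),\phi([2]),\dots,\phi([n])$ are distinct.
\end{lemma}

\begin{proof}
Suppose that $\phi([i])=\phi([j])$ with $1\le i<j\le n$. Then $\phi$ vanishes on
$\{i+1,\dots,j\}$, and therefore also on its complement. Both sets are nonempty, and
one of them, call it $S$, misses the root. Let $d\ge1$ be the least depth of a
vertex in $S$. Some edge of level $d$ has its head in $S$. None has its tail in $S$,
because such a tail has depth $d-1$. Thus $\phi_d(S)>0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:key}
If a spanning subgraph of $\vartheta_n$ has hop-radius at most $h$ and lightness
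$\lambda$, then
\begin{equation}\label{eq:key}
n\le(1+y)^{\lambda}\,(1+2/y)^h\qquad\text{for every } y>0 .
\end{equation}
\end{corollary}

\begin{proof}
The subgraph contains a breadth-first spanning tree $T$ of depth at most $h$. By
\eqref{eq:weight}, the average of the loads $\xi_1,\dots,\xi_n$ of $T$ is at most
$\lambda$. The inequality of arithmetic and geometric means, followed by
\eqref{eq:norm} and Lemma~\ref{lem:distinct}, gives
\[
n\,(1+y)^{-\lambda}\;\le\;\sum_{i=1}^n(1+y)^{-\xi_i}
\;\le\;\sum_{z\in\Z^h}(1+y)^{-\|z\|_1}
\;=\;\Bigl(\sum_{m\in\Z}(1+y)^{-|m|}\Bigr)^h\;=\;(1+2/y)^h .\qedhere
\]
\end{proof}

It remains to choose $y$ in each of the two ranges.

\subsection{High Trees}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Take $y=7h/\Psi$. Since $\Psi\le\log n\le h$, we have $h/\Psi\ge1$ and
$n^{1/\Psi}\ge2$. By \eqref{eq:psi},
\[
1+y\le 8h/\Psi\le 8n^{1/\Psi}\le n^{4/\Psi}
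\qquad\text{and}\qquad
(1+2/y)^h\le e^{2\Psi/7}\le2^{\Psi/2}\le n^{1/2}.
\]
Now \eqref{eq:key} gives $n\le n^{4\lambda/\Psi+1/2}$, that is, $\lambda\ge\Psi/8$.
\end{proof}

\subsection{Low Trees}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Let $t=n^{1/h}>2$ and take $y=8/t$. Then $1+y\le e^{8/t}$ and
$1+2/y=1+t/4\le3t/4$. Now \eqref{eq:key} gives $n\le e^{8\lambda/t}(3/4)^h\,n$,
that is, $\lambda\ge\frac18\ln(4/3)\cdot ht\ge\Psi/30$.
\end{proof}

\subsection{The Exact Minimum Weight}

The lower bounds are now proved. The next statement, which is not used elsewhere,
shows that Lemma~\ref{lem:distinct} is sharp for all $n$ and $h$. It is a
counterpart for weight of the results on maximum load in \cite{DFZ97,Zak00}.

\begin{proposition}\label{prop:exact}
Let $Z$ consist of $n$ vectors of $\Z^h$ of smallest $\ell_1$-norm. The minimum
weight of a spanning tree of $\vartheta_n$ of depth at most $h$ is
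$\sum_{z\in Z}\|z\|_1$.
\end{proposition}

\begin{proof}
The lower bound follows from \eqref{eq:weight}, \eqref{eq:norm} and
Lemma~\ref{lem:distinct}. For the construction, place $n$ vertices on a circle.
Starting at a vertex $\rt$, label the $n$ arcs with the vectors of $Z$ in
lexicographic order. Give $\rt$ rank $0$. Give any other vertex rank $d$ if the
labels of its two arcs first differ in coordinate $d$.

For $1\le d\le h$, the arcs whose labels share a given prefix of length $d-1$ form a
run, and both end vertices of the run have rank less than $d$. The set $Z$ is closed
under moving a coordinate towards $0$. So along the run, coordinate $d$ climbs
through an interval of integers containing $0$, with one step at each vertex of rank
$d$. Join each such vertex to the beginning of the run if it precedes the arcs with
$z_d=0$, and to the end of the run otherwise. Draw these edges along the run.

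Every vertex except $\rt$ gets one parent, of smaller rank, so we obtain a tree of
depth at most $h$. The arc labeled $z$ lies under exactly $|z_d|$ of the edges
added for rank $d$, and so under $\|z\|_1$ edges in total. Cutting the circle at the
arc labeled $0$ yields a spanning tree of $\vartheta_n$ of the stated weight.
\end{proof}

\section{Euclidean Spanners}\label{sec:euc}

The following theorem applies to spanners of any stretch.

\begin{theorem}\label{thm:spanner}
Fix $c>0$. A connected spanning subgraph of $\vartheta_n$ with hop-diameter at most
$c\log n$ has lightness $\Omega(\log n)$. One with lightness at most $c\log n$ has
hop-diameter $\Omega(\log n)$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:key} with $h$ equal to the hop-diameter. If $h\le c\log n$, define
the constant $y$ by $(1+2/y)^c=\sqrt2$, and conclude that $(1+y)^\lambda\ge\sqrt n$.
If $\lambda\le c\log n$, define it by $(1+y)^c=\sqrt2$, and conclude that
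$(1+2/y)^h\ge\sqrt n$.
\end{proof}

\section{Upper Bounds}\label{sec:ub}

We first build a tree on $[n]$ with small loads, and then lay it along a short
Hamiltonian path of the metric space. Let $\Delta=\lceil n^{1/h}\rceil$. Note that
$\Delta=2$ when $h\ge\log n$.

\begin{lemma}\label{lem:line}
One can construct in polynomial time a tree $T_0$ on $[n]$, rooted at $1$, with depth
at most $h$ and all loads at most $19\Psi$, in which every vertex has at most
$\Delta$ children and is smaller than its children.
\end{lemma}

\begin{proof}
In the complete ordered $\Delta$-ary tree of depth $h$, label each vertex by the
number of siblings to its right. The \emph{cost} of a vertex is the sum of the labels
on its path from the root, its own label included. The vertices of cost at most
$18\Psi$ form a subtree $A$ that contains the root.

We claim that $|A|\ge n$. If $h(\Delta-1)\le18\Psi$, which is always the case for
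$h<\log n$, then $A$ contains all $\Delta^h\ge n$ leaves. Otherwise $h\ge\log n$,
$\Delta=2$, and $q=h/(3\Psi)>6$. Let $k=\lceil2\Psi\rceil\le3\Psi$. By
\eqref{eq:psi}, the number of leaves of cost $k$ is
\[
\binom hk\ge(h/k)^k\ge q^{2\Psi}\ge(6q)^\Psi=(2h/\Psi)^\Psi\ge n .
\]

Let $T_0$ consist of the first $n$ vertices of $A$ in left-to-right preorder,
numbered $1,\dots,n$. Only the loads need checking. Let $2\le v\le n$, and consider an
edge from a parent $p$ to a child $c$ with $p<v\le c$. The descendants of $p$ are
consecutive in preorder, so the path from the root to $v$ contains a child $c'$ of
$p$, and $c'\le v\le c$. Thus either $c=v$, or $c$ is a sibling to the right of a
vertex on that path. Hence $\xi_{v-1}\le1+\mathrm{cost}(v)\le19\Psi$. Also $\xi_n=0$.

To construct the tree, try the thresholds $0,1,2,\dots$ in place of $18\Psi$, each
time running a preorder search that stops after $n$ vertices. The first threshold
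that yields $n$ vertices is at most $\min\{18\Psi,h(\Delta-1)\}$.
\end{proof}

Let $P=(u_1,\dots,u_m)$ be a path in a metric space $M$, with $m\le n$. The set $[m]$
spans a subtree of $T_0$. Let $T(P)$ be this subtree, with each $i$ renamed $u_i$.

\begin{lemma}\label{lem:path}
We have $\omega(T(P))\le19\Psi\cdot\omega(P)$, and
$\dist_{T(P)}(u_1,u_i)\le\dist_P(u_1,u_i)$ for all $i\in[m]$.
\end{lemma}

\begin{proof}
By the triangle inequality, each edge of $T(P)$ weighs at most as much as the subpath
of $P$ between its endpoints. The edge $(u_i,u_{i+1})$ lies in at most
$\xi_i\le19\Psi$ of these subpaths, which gives the first bound. The second holds
because every path from the root of $T(P)$ moves forward along $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Choose any point $\rt$, and let $L$ be the path that visits the points in the order in
which a depth-first search of $\MST(M)$ from $\rt$ discovers them. The search
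traverses each edge twice, so $\omega(L)\le2\,\omega(\MST(M))$ by the triangle
inequality. By Lemmas~\ref{lem:line} and~\ref{lem:path}, the tree $T(L)$ has all the
required properties.
\end{proof}

\section{Shallow-Low-Light Trees}\label{sec:sllt}

To control the distances from the root, we cut $L$ into pieces and apply the same
construction to each piece.

\begin{theorem}\label{thm:sllt}
For every $n$-point metric space $M$, point $\rt$, and $\epsilon>0$, one can
construct in polynomial time a spanning tree $T$ rooted at $\rt$, of depth at most
$h+1$ and lightness at most $38\Psi+2/\epsilon$, such that
$\dist_T(\rt,v)\le(1+\epsilon)\,\dist_M(\rt,v)$ for every point $v$.
\end{theorem}

\begin{proof}
Let $L$ be the path above, starting at $\rt$, and write $r(v)=\dist_M(\rt,v)$. The
first break-point is $b_0=\rt$. Scan $L$, and declare the current point $v$ to be the
next break-point if the latest break-point $b$ satisfies
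\begin{equation}\label{eq:break}
r(b)+\dist_L(b,v)>(1+\epsilon)\,r(v).
\end{equation}
The break-points $b_0,\dots,b_s$ divide $L$ into vertex-disjoint subpaths
$P_0,\dots,P_s$, where $P_j$ starts at $b_j$. Let $T$ be the union of the trees
$T(P_j)$ and the edges $(\rt,b_1),\dots,(\rt,b_s)$. Its depth is at most $h+1$.

For $v\in P_j$, Lemma~\ref{lem:path} gives
$\dist_T(\rt,v)\le r(b_j)+\dist_L(b_j,v)$. This is at most $(1+\epsilon)\,r(v)$,
because either $v=b_j$ or $v$ failed the test \eqref{eq:break}.

By the same lemma, the trees $T(P_j)$ weigh at most $19\Psi\cdot\omega(L)$ in total.
For $1\le j\le s$, \eqref{eq:break} gives
\[
\epsilon\,r(b_j)<\dist_L(b_{j-1},b_j)+r(b_{j-1})-r(b_j).
\]
Summing over $j$ and using $r(b_0)=0$, we see that the edges $(\rt,b_j)$ weigh at
most $\omega(L)/\epsilon$ in total. Since $\omega(L)\le2\,\omega(\MST(M))$, the bound
on the lightness follows.
\end{proof}

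For $\epsilon\le1$ the lightness is at most $40\Psi/\epsilon$. In particular, for
constant $\epsilon$ and $h=\lceil\log n\rceil$, the tree has hop-diameter $O(\log n)$
and lightness $O(\log n)$, and it preserves the distances from $\rt$ within a factor
of $1+\epsilon$.

\begin{thebibliography}{99}

\bibitem{AWY05}
P.~K. Agarwal, Y.~Wang, and P.~Yin.
Lower bound for sparse Euclidean spanners.
In \emph{Proc.\ 16th SODA}, 2005.

\bibitem{ADMSS95}
S.~Arya, G.~Das, D.~M. Mount, J.~S. Salowe, and M.~Smid.
Euclidean spanners: short, thin, and lanky.
In \emph{Proc.\ 27th STOC}, 1995.

\bibitem{ABP91}
B.~Awerbuch, A.~Baratz, and D.~Peleg.
Efficient broadcast and light-weight spanners.
Manuscript, 1991.

\bibitem{BM25}
S.~Bhore and L.~Milenkovi\'c.
Light spanners with small hop-diameter.
arXiv:2505.04536, 2025.

\bibitem{DES08}
Y.~Dinitz, M.~Elkin, and S.~Solomon.
Shallow, low, and light trees, and tight lower bounds for Euclidean spanners.
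arXiv:0801.3581, 2008. Journal version: Low-light trees, and tight lower bounds for
Euclidean spanners, \emph{Discrete Comput.\ Geom.}\ 43, 2010.

\bibitem{DFZ97}
Y.~Dinitz, M.~Feighelstein, and S.~Zaks.
On optimal graphs embedded into paths and rings, with analysis using $\ell_1$-spheres.
In \emph{Proc.\ WG}, pages 171--183, 1997.

\bibitem{ES11}
M.~Elkin and S.~Solomon.
Narrow-shallow-low-light trees with and without Steiner points.
\emph{SIAM J. Discrete Math.}\ 25, 2011.

\bibitem{GWZ98}
O.~Gerstel, A.~Wool, and S.~Zaks.
Optimal layouts on a chain ATM network.
\emph{Discrete Appl.\ Math.}\ 83, 1998.

\bibitem{KRY95}
S.~Khuller, B.~Raghavachari, and N.~Young.
Balancing minimum spanning trees and shortest-path trees.
\emph{Algorithmica} 14, 1995.

\bibitem{Zak00}
S.~Zaks.
Duality in ATM layout problems.
In \emph{Proc.\ CIAC}, pages 44--58, 2000.

\end{thebibliography}

\end{document}
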